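# All higher-derivative gravities as Generalized quasi-topological gravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bueno, Cano, Moreno and Murcia conjectured that metric redefinitions turn any gravitational effective action into a sum of Generalized quasi-topological gravities (GQTGs). They further conjectured that, on static spherically symmetric metrics, the result is equivalent to a GQTG without covariant derivatives of the curvature. This was known for terms with at most two covariant derivatives, or at most eight derivatives of the metric. We prove both conjectures in full, in every dimension $D\geq4$ and with any cosmological constant. The redefinitions are local, covariant and polynomial. A single density per derivative order accounts for the static sector. It can be taken to be Quasi-topological for $D\geq5$, and to have second-order Friedmann equations for all $D\geq4$. We give its coupling in closed form.

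## 1 Introduction

GQTGs are higher-curvature theories whose static black holes are described by a single metric function [3, 4]. For the Quasi-topological subclass, which exists in $D\geq5$, this function solves an algebraic equation. These theories are now used to model singularity resolution and collapse [8–10]. Part of their appeal is that they are expected to represent the general effective theory of gravity.

That expectation comes from Bueno, Cano, Moreno and Murcia [1]. Their argument, completed by the existence theorem of Bueno, Cano and Hennigar [2], maps every $\mathcal L(g^{ab},R_{abcd})$ theory to a GQTG. It also covers terms with two covariant derivatives of the curvature, and all terms with up to eight derivatives of the metric. The general case was left as two conjectures:

1. Every higher-derivative Lagrangian can be mapped, order by order, to a sum of GQTGs.
2. These can be chosen equivalent, on static spherically symmetric metrics, to GQTGs without covariant derivatives.

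Later work classified the GQTGs without covariant derivatives [5] and found the first examples with them [7]. To our knowledge the conjectures have remained open.

The difficulty is covariance. In the reduced one-dimensional action it is easy to integrate by parts until a factor of the Einstein equations appears. The coefficient of that factor, however, need not come from a polynomial covariant tensor. Dividing by curvature invariants gives much more freedom [11], but such expressions are generally singular on the vacuum and are not allowed in an effective theory. We show that the reduction can be arranged so that every coefficient is polynomial and covariant.

### 1.1 Summary of results

- Section 2 fixes the notation and recalls the known densities that we use.
- Section 3 reduces the problem to terms with at least four Weyl tensors.
- Section 4 introduces variables for static metrics and identifies expressions in them that come from covariant densities. The proof is in Appendix A.
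- Section 5 proves the main result. Every density is a multiple of one power of the Weyl tensor, up to removable terms and terms that do not affect static metrics.
- Section 6 deduces both conjectures, and the cosmological refinement suggested in [1].
- Section 7 computes the coupling, and Section 8 discusses the limits of the result.

## 2 Generalized quasi-topological gravities (GQTGs)

Let $D=d+2\geq4$. A *covariant tensor* is a polynomial in the Riemann tensor and its covariant derivatives, with indices contracted by the metric. A *density* is a covariant scalar. It has *order* $n$ if it contains $2n$ derivatives of the metric.

By a *static metric* we mean

$$ds^2=-A(\rho)^2dt^2+d\rho^2+r(\rho)^2d\Sigma_k^2,\tag{2.1}$$

with $A$ and $r$ arbitrary. Here $d\Sigma^2_k$ is a $d$-dimensional metric of constant curvature $k=0,\pm1$. Primes denote $\rho$-derivatives, and

$$a=\frac{A'}{A},\qquad u=\frac{r'}{r},\qquad v=Ar^d,\qquad \operatorname{Div}X=\frac{(vX)'}{v}=X'+(a+du)X .$$

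The single-function metrics are those with $A^2=f(r)$ and $d\rho=dr/\sqrt f$.

**Definition 1.** A density $\mathcal L$ is a *GQTG* if $r^d\mathcal L$ is a total $r$-derivative on single-function metrics. It is *statically trivial* if $v\mathcal L$ is a total $\rho$-derivative on all static metrics.

A statically trivial density is a GQTG. By symmetric criticality [16], it does not contribute to the field equations of any static metric.

Set $\psi=(k-f)/r^2$ and $B=-(df/dr)/(2r)$. For every $n\geq2$ there is a density $\mathcal Z_n$ of order $n$, without covariant derivatives, which on single-function metrics satisfies [2]

$$r^d\mathcal Z_n=\frac{d}{dr}\begin{cases}r^{D-1}\psi^{n-1}\big[(D-2n)\psi+2nB\big],&D\geq5,\\ r^3B^{n-1}\big[n\psi-(n-2)B\big],&D=4.\end{cases}\tag{2.2}$$

For $D\geq5$ it can be chosen Quasi-topological, with second-order equations on all spherically symmetric metrics [9]. For $D=4$ it can be chosen to have second-order equations on Friedmann–Lemaître–Robertson–Walker (FLRW) metrics [5, 6]. We make these choices, and set $\mathcal Z_0=1$, $\mathcal Z_1=R$.

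On the Schwarzschild–Tangherlini solution, $\psi\propto r^{1-D}$ and $B=-(D-3)\psi/2$. There (2.2) gives $\mathcal Z_n=z_n\psi^n$, with

$$z_n=\begin{cases}(n-1)(D-1)\big[(n-1)(D-1)-1\big],&D\geq5,\\ 3(n-1)(3n-2)(-1/2)^n,&D=4.\end{cases}\tag{2.3}$$

In particular $z_n\neq0$.

## 3 Field redefinitions and reducible densities

**Definition 2.** A density is *reducible* if it equals $R^{ab}Q_{ab}+\nabla_aV^a$ for covariant tensors $Q_{ab}$ and $V^a$.

Integration by parts shows that every monomial containing a Ricci tensor, differentiated or not, is reducible. Such terms can be removed by redefining the metric [1], as we recall in Section 6.

The next lemma is the covariant form of a familiar fact about three-point kinematics. See [13] for the counting of operators.

**Lemma 1.** *Up to reducible terms, every density of order $n\geq2$ is a sum of contractions of undifferentiated Weyl tensors and of monomials with at least four, possibly differentiated, Weyl tensors.*

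*Proof.* We may replace every Riemann tensor by a Weyl tensor $W$. Consider a monomial with $m\leq3$ Weyl factors and at least one derivative. Work modulo reducible terms and monomials with more Weyl factors. Then derivatives commute, and the Bianchi identities give

$$\nabla^aW_{abcd}=0,\qquad \nabla_{[a}W_{bc]de}=0,\qquad \Box W_{abcd}=0 .$$

It suffices to show that the monomial vanishes in this sense.

For $m=1$ it is a divergence. For $m=2$, integration by parts turns any derivative into a divergence or a Laplacian.

For $m=3$, let $\nabla_i$ act on the $i$-th factor. Then $2\nabla_1\cdot\nabla_2=\Box_3-\Box_1-\Box_2=0$, so no two derivatives are contracted with each other. A derivative contracted with an index of one factor can be placed on either of the other two, up to a sign.

Call an antisymmetric index pair *closed* if both its indices are contracted with a single pair of another factor. Take a derivative $\nabla_a$ contracted with the pair $W_1^{ab\cdots}$. If $b$ is also contracted with a derivative, place both derivatives on one factor, and the term vanishes. Otherwise $b$ is contracted with another factor, say $W_2$. Place $\nabla_a$ there and use

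$$W_1^{ab\cdots}\nabla_aW_{2\,bc\cdots}=-\tfrac12W_1^{ab\cdots}\nabla_cW_{2\,ab\cdots}.$$

This closes two pairs, opens none and preserves the number of derivatives. There are only six pairs, so repeating the step must eventually give zero. $\square$

## 4 Curvature invariants on static metrics

On (2.1) the Weyl tensor is $\chi(\rho)\,w_{abcd}$, where $w$ has constant components in the adapted orthonormal frame [12]. The Schouten tensor has eigenvalues $S_t,S_\rho,S_\perp$. The sectional curvatures are

$$\begin{aligned}K_{t\rho}&=-a'-a^2=d\chi+S_t+S_\rho, & K_{t\perp}&=-au=-\chi+S_t+S_\perp,\\ K_{\rho\perp}&=-u'-u^2=-\chi+S_\rho+S_\perp, & K_{\perp\perp}&=\frac k{r^2}-u^2=\frac{2\chi}{d-1}+2S_\perp .\end{aligned}\tag{4.1}$$

Define

$$J_0=\operatorname{tr}S,\qquad \Delta=S_t-S_\rho,\qquad \Theta=J_0-DS_\perp,\qquad P=S_\rho-S_\perp=\tfrac12(\Theta-\Delta).$$

Then

$$\kappa\equiv K_{t\perp}+K_{\rho\perp}=-2\chi+\frac{4J_0+(d-2)\Theta}{D},\qquad 2K_{t\perp}=\kappa+\Delta .\tag{4.2}$$

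Starting from $\chi_0=\chi$ and $J_0$, introduce two towers:

$$c_j=\chi_j'+(d+1)u\chi_j,\qquad \chi_{j+1}=c_j'+(a-u)c_j,\qquad e_j=J_j',\qquad J_{j+1}=\operatorname{Div}e_j .\tag{4.3}$$

Differentiating the expressions for $K_{t\perp}$ and $K_{\perp\perp}$ gives the Bianchi identities

$$S_t'=\frac{d\,c_0}{d-1}-a\Delta,\qquad S_\perp'=uP-\frac{c_0}{d-1}.\tag{4.4}$$

Hence

$$\Theta'=e_0+\frac{Dc_0}{d-1}-DuP,\qquad \Delta'=-2a\Delta+duP+\frac{d\,c_0}{d-1}-e_0 .\tag{4.5}$$

We call $\chi_j,c_j,J_j,e_j,\Theta,\Delta$ the *plain* variables, and write $y=(\chi_j,J_j,\Theta)$. Polynomials in $u$, $a$ and the plain variables are closed under differentiation. The *Weyl degree* of a monomial is its number of factors $\chi_j$ and $c_j$. Differentiation does not lower it.

The variables $u,a,c_j,e_j$ contain an odd number of derivatives, and we call them *odd*. Each monomial of a density has an even number of odd factors.

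Let $W_n=W_{a_1b_1}{}^{a_2b_2}\cdots W_{a_nb_n}{}^{a_1b_1}$. On static metrics,

$$W_n=2^n\Big[d^n+2d(-1)^n+\frac{d(d-1)}2\Big(\frac2{d-1}\Big)^n\Big]\chi^n ,\tag{4.6}$$

and the bracket is positive for $n\geq2$.

**Definition 3.** An expression is *liftable* if, on all static metrics, it equals a reducible density that is at least quartic in the Weyl tensor.

**Lemma 2.** *Let $m$ be a plain monomial of Weyl degree at least four, with $o$ odd factors.*

*(a) Suppose that $m$ is not a power of $\chi_0$ and that $p+o$ is even. Then $u^pm$ is liftable if $p\leq o-2$, or if $(p,o)=(1,1)$ or $(2,0)$.*

*(b) If $o=0$, then $m$ is the sum of a liftable expression, a multiple of a power of $\chi_0$, and $\Delta\,G(y)+\Theta H$. Here $G$ and $H$ are polynomials of Weyl degree at least four. For $D\geq5$ we have $H=0$. For $D=4$, $H$ depends only on $\chi_j$, $J_j$ and $\Theta^2$.*

The proof is in Appendix A.

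## 5 Terms with arbitrarily many covariant derivatives

**Theorem 1.** *Let $D\geq4$, and let $\mathcal L$ be a density of order $n\geq2$. There are a constant $\lambda$, covariant tensors $Q_{ab}$ and $V^a$, and a statically trivial density $\mathcal T$ such that*

$$\mathcal L=\lambda W_n+R^{ab}Q_{ab}+\nabla_aV^a+\mathcal T .\tag{5.1}$$

*On static metrics $\mathcal T=\operatorname{Div}\Phi$, where $v\Phi$ vanishes at every regular non-degenerate horizon. For $n=2$, $\mathcal T=0$. For $n=3$, $\mathcal T$ is cubic in the Weyl tensor, and for $n\geq4$ it is at least quartic.*

A contraction of $n$ undifferentiated Weyl tensors equals a multiple of $W_n$ on static metrics, so the difference can be put in $\mathcal T$. This is the argument of [1]. By Lemma 1, it remains to treat a density $\mathcal L$ that is a polynomial of degree at least four in $W$ and its derivatives.

We write $\simeq$ for equality on static metrics up to $\operatorname{Div}\Phi$. Here $\Phi$ is a polynomial in $u$, $a$ and the plain variables, of Weyl degree at least four. The proof removes the dependence on $u$, then that on $a$, and finally shows that the remainder vanishes.

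### 5.1 Removing $u$

Let $h$ be the metric of a constant-$t$ slice, $\mathcal D$ its connection and $\nu$ the unit radial vector. Let $\nu^{(s)}$ be the traceless part of $\nu^{\otimes s}$. A *field of spin $s$* is a function $F$ regarded as the coefficient of the tensor $F\nu^{(s)}$.

From $\mathcal D_i\nu_j=u(h_{ij}-\nu_i\nu_j)$ we get

$$\mathcal D_i\big(F\nu^{(s)}_{j_1\dots j_s}\big)=({\uparrow}F)\,\nu^{(s+1)}_{ij_1\dots j_s}+\frac{s\,({\downarrow}F)}{2s+d-1}\,h_{i\langle j_1}\nu^{(s-1)}_{j_2\dots j_s\rangle},\tag{5.2}$$

where angle brackets denote the symmetric traceless part and

$${\uparrow}F=F'-suF,\qquad {\downarrow}F=F'+(s+d-1)uF .$$

These fields have spins $s+1$ and $s-1$, and $\downarrow$ is used only for $s\geq1$.

Let $b_j=\operatorname{Div}c_j=\chi_{j+1}+(d+1)uc_j$, which has Weyl degree one. We take the following *base fields*:

- spin 2: $\chi_j$ and $P$;
- spin 1: $c_j$, $e_j$ and $a$;
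- spin 0: $b_j$, $J_j$ and $S_t$.

Every curvature component, in particular $\Delta$ and $K_{\rho\perp}$, is linear in $\chi_0,P,J_0,S_t$. Equations (4.1)–(4.5) give

$$\begin{aligned}{\downarrow}\chi_j&=c_j, & {\downarrow}P&=e_0+\tfrac{c_0}{d-1}+a\Delta,\\ {\downarrow}c_j&=b_j-ac_j, & {\uparrow}c_j&=\chi_{j+1}-ac_j,\\ {\downarrow}a&=-a^2-J_0-dS_t, & {\uparrow}a&=-a^2-(d+1)\chi_0-P,\\ {\downarrow}e_j&=J_{j+1}-ae_j, & {\uparrow}J_j&=e_j,\\ {\uparrow}b_j&=c_{j+1}+(d+1)\Delta c_j, & {\uparrow}S_t&=\tfrac{d\,c_0}{d-1}-a\Delta .\end{aligned}\tag{5.3}$$

On a field of spin $s\geq1$,

$$({\downarrow}{\uparrow}-{\uparrow}{\downarrow})F=(2s+d-1)K_{\rho\perp}F .\tag{5.4}$$

Call a list of spins *balanced* if their sum is even and none exceeds the sum of the others. A full contraction of $\nu^{(s_1)},\dots,\nu^{(s_m)}$ vanishes unless the list is balanced, because these tensors are traceless.

Conversely, a balanced list has a nonzero contraction. The integral of $\prod_i\nu^{(s_i)}(x,\dots,x)$ over unit vectors $x$ is a combination of contractions. It is positive, because the Gegenbauer linearization coefficients are positive for balanced triples [15].

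Let $\mathcal C_q$ be the span of the balanced products, of Weyl degree at least four, of base fields acted on by at most $q$ arrows in total. By (5.2) and the preceding remarks, $\mathcal C_q$ is also spanned by the scalar contractions of base tensors with at most $q$ derivatives $\mathcal D$ and Weyl degree at least four. This has two consequences.

First, $\mathcal L\in\mathcal C_q$ for some $q$. The components of $W$ are linear in $\chi\nu^{(2)}$. On the components of a static tensor, a spacetime derivative acts either as $\mathcal D$ or by multiplication or contraction with $a\nu$.

Second, (5.3) and (5.4) are identities between spatial tensors. Indeed, the spins in each product on the right, together with the spin of the left side, are balanced. Substituting one of them in a contraction and applying the Leibniz rule lowers $q$, and does not lower the Weyl degree.

We can therefore commute any $\downarrow$ until it meets a base field, and then use (5.3). A balanced product with $q$ arrows thus lies in $\mathcal C_{q-1}$, unless all its arrows are $\uparrow$ and act on $\chi_j$, $P$ or $e_j$.

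**Lemma 3.** *For $q\geq1$, every element of $\mathcal C_q$ is $\simeq$ an element of $\mathcal C_{q-1}$.*

*Proof.* Let $M$ be a balanced product of the exceptional kind just described. Among its factors with arrows, choose one of largest spin, $F={\uparrow}E$. Its spin $s$ is at least 2, so no factor of $M$ has larger spin. Let $M_*$ be $M$ with $F$ replaced by $E$.

Suppose first that exactly one other factor $\tilde F$ has nonzero spin. That spin must be $s$. Write $M=F\tilde FU$, where $U$ is a product of spin-0 base fields. The terms in $u$ cancel, and

$$\operatorname{Div}M_*=M+E({\downarrow}\tilde F)U+E\tilde FU'+aM_* .$$

The last three terms are balanced and lie in $\mathcal C_{q-1}$.

Otherwise at least two other factors have nonzero spin. Let $s_i$ be the spins of $M_*$ and $\sigma$ their sum, which is odd. Then $2s_i\leq\sigma-1$ for every $i$. So $M_*$ becomes balanced when we lower any nonzero spin, raise a zero spin, or multiply by $a$. With ${\uparrow}_i$ and ${\downarrow}_i$ acting on the $i$-th factor,

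$$\operatorname{Div}M_*=\sum_{s_i\geq1}{\downarrow}_iM_*+\sum_{s_i=0}{\uparrow}_iM_*+aM_*+\Big[d-\sum_{s_i\geq1}(s_i+d-1)\Big]uM_* .$$

All terms but the last lie in $\mathcal C_{q-1}$, and the bracket is negative. Hence $uM_*$ is $\simeq$ an element of $\mathcal C_{q-1}$. So is

$$M={\downarrow}_EM_*-(2s+d-3)\,uM_* .\qquad\square$$

Thus $\mathcal L$ is $\simeq$ a sum of balanced monomials in the base fields. Consider one of the form $b_jU$ with no odd factor. Let $p$ be its number of spin-2 factors. Balance requires $p\neq1$.

By (5.3), $U'=-(d+1)p\,uU$ plus monomials in the base fields that have an odd factor. Expanding $\operatorname{Div}(c_jU)$ then gives

$$(p-1)\,b_jU\simeq p\,\chi_{j+1}U+(\text{monomials with odd factors}).$$

The first term on the right is absent or balanced, and it has one fewer $b$. By induction, we may assume that every monomial containing some $b_j$ has odd factors, and hence at least two.

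Now substitute $b_j=\chi_{j+1}+(d+1)uc_j$ and $au=-K_{t\perp}$. Each $u$ arrives with its own factor $c_j$. Each odd factor already present either survives or cancels one $u$. Therefore $\mathcal L$ is $\simeq$ a sum of three kinds of terms, with $m$ plain and of Weyl degree at least four:

- terms $u^pm$ with $0\leq p\leq o-2$, which are liftable by Lemma 2(a);
- terms $m$ with $o=0$;
- terms $a^pm$ with $p\geq1$.

### 5.2 Removing $a$

Let $m$ be a plain monomial with $o$ odd factors and $\delta$ factors of $\Delta$. From (4.1), (4.3) and (4.5),

$$\operatorname{Div}(a^{p-1}m)=(2-p-o-2\delta)\,a^pm+\dots\tag{5.5}$$

For $p\geq2$, the omitted terms are plain polynomials times lower powers of $a$. For $p=1$, they are plain, or $u$ times a plain monomial with odd $o$. The latter are liftable by Lemma 2(a).

Since $p+o$ is even, the coefficient in (5.5) vanishes only for $(p,o,\delta)=(2,0,0)$ and $(1,1,0)$. We eliminate all other terms by descending induction on $p$, and then apply Lemma 2.

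This produces a constant $\lambda$ and a reducible density $\mathcal L_{\rm red}$, at least quartic in $W$. On static metrics, the density $\mathcal T=\mathcal L-\lambda W_n-\mathcal L_{\rm red}$ satisfies

$$\mathcal T=\Omega+\operatorname{Div}\Phi,\qquad \Omega=a^2G_*+a\sum_j\big(G_jc_j+\tilde G_je_j\big)+\Delta G+\Theta H .\tag{5.6}$$

The coefficients $G_*,G_j,\tilde G_j,G$ are polynomials in $y$, and $H$ is as in Lemma 2(b). Every term has Weyl degree at least four.

### 5.3 Regularity at a horizon

We now use the covariance of $\mathcal T$ to eliminate $\Omega$. The identities above do not depend on $k$ or on the signature. We may therefore test (5.6) on smooth Riemannian metrics on a disc times $S^d$, with

$$A=\rho+\sum_{i\geq1}A_i\rho^{2i+1},\qquad r=r_0\Big(1+\sum_{i\geq1}r_i\rho^{2i}\Big).$$

The functions $y$ and $\Delta$ are then smooth and even in $\rho$. The functions $u$, $c_j$, $e_j$ and $a-1/\rho$ are smooth and odd.

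The values $y(0)$ are free coordinates on these Taylor series, subject only to $K_{\perp\perp}(0)>0$. Indeed, $(\chi_0,J_0,\Theta)(0)$ is an invertible linear function of

$$(K_{t\rho},\kappa,K_{\perp\perp})(0)=(-6A_1,-4r_1,r_0^{-2}).$$

For $j\geq1$, the values $\chi_j(0)$ and $J_j(0)$ are nonzero multiples of the $\rho^{2j}$ coefficients of

$$K_{t\rho}-\kappa+K_{\perp\perp}\qquad\text{and}\qquad 2K_{t\rho}+2d\kappa+d(d-1)K_{\perp\perp},$$

up to terms in lower coefficients. Again up to such terms, the $\rho^{2j}$ coefficients of $K_{t\rho}$, $\kappa$ and $K_{\perp\perp}$ are $-(2j+2)(2j+3)A_{j+1}$, $-(2j+2)^2r_{j+1}$ and $0$. The system is therefore triangular, and $A_i$, $r_i$ and $r_0^{-2}$ are polynomials in $y(0)$.

Moreover, (4.3) is a linear system for the Weyl tower. The Taylor coefficients of $\chi_j$ and $c_j$ are thus linear in the values $\chi_i(0)$, with coefficients polynomial in $y(0)$.

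**Step 1: $G_*=0$.** The function $v\mathcal T$ is smooth. The function $v\Phi$ has a Laurent expansion, so its derivative has no $1/\rho$ term. The coefficient of $1/\rho$ in $v\Omega$ is $r_0^dG_*(y(0))$, which must therefore vanish. Since $y(0)$ is free, $G_*=0$.

**Step 2: the boundary value of $\Phi$.** Now $(v\Phi)'$ is bounded, so $v\Phi\to r_0^dF(y(0))$ as $\rho\to0$. By the remarks above, $F$ is a polynomial of Weyl degree at least four. Replace $\Phi$ by $\Phi-aF(y)$. This adds to $\Omega$ the expression

$$\operatorname{Div}(aF)=aF'-(K_{t\rho}+dK_{t\perp})F .$$

By (4.3), (4.5) and $au=-K_{t\perp}$, it consists of terms $a\,c_j$ and $a\,e_j$ times polynomials in $y$, and of plain terms with $o=0$. Lemma 2(b) sorts the latter without any integration by parts. So we may assume that (5.6) holds with $G_*=0$ and $v\Phi\to0$ at the horizon.

**Step 3: $G_j=\tilde G_j=G=0$.** Using (4.3) and $\Delta=-2au-\kappa$, write

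$$v\Omega=A'\sum_i\omega_ix_i'+v\,(\Theta H-\kappa G),$$

where $x_i$ runs over $\chi_j$, $J_j$ and $r$, and

$$\omega_{\chi_j}=r^dG_j,\qquad \omega_{J_j}=r^d\tilde G_j,\qquad \omega_r=r^{d-1}\Big[(d+1)\sum_j\chi_jG_j-2G\Big].$$

Consider smooth variations of $A$ and $r$ that preserve regularity and are supported in $\rho<\rho_1$. By Step 2, the integrals $\int_0^{\rho_1}v\mathcal T\,d\rho$ and $\int_0^{\rho_1}v\Omega\,d\rho$ have the same variation.

Call a *bulk term* an integral of $\delta A$ and $\delta r$ against bounded functions. The quantities $\mathcal T$, $x_i$ and $\Theta$ are scalars constructed covariantly from $r$ and the metric of the disc. If $\xi$ is such a scalar and $\varphi$ is smooth and even, integration by parts on the disc shows that $\int v\varphi\,\delta\xi\,d\rho$ is a bulk term. In particular, the variation of $\int v\mathcal T\,d\rho$ is a bulk term.

The functions $ax_i'$ and $(A'\omega_i)'/A$ are smooth and even, and $\delta A(0)=0$. The only boundary contribution to the variation of $\int v\Omega\,d\rho$ therefore comes from $A'\omega_i\,\delta x_i'$:

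$$\delta\int_0^{\rho_1}v\Omega\,d\rho=-\sum_i\omega_i\,\delta x_i\Big|_{\rho=0}+\text{bulk terms}.$$

A functional supported at $\rho=0$ can equal a bulk term only if it is zero. The values $\delta x_i(0)$ are arbitrary, so $\omega_i(0)=0$ on every such metric. Hence $G_j=\tilde G_j=G=0$.

This proves the theorem for $D\geq5$.

**Step 4: four dimensions.** Only $\Omega=\Theta H$ remains. For a polynomial $U(y)$,

$$\chi_{j+1}U=\operatorname{Div}(c_jU)-c_jU'-3uc_jU,\qquad J_{j+1}U=\operatorname{Div}(e_jU)-e_jU' .$$

The derivative $U'$ does not contain $a$. When the left sides have Weyl degree at least four, Lemma 2(a) lifts all terms on the right other than the divergences. The currents vanish at the horizon. We may therefore assume that $H=H(\chi_0,J_0,\Theta^2)$.

Evaluate (5.6) on $S^2\times S^2$, with Gaussian curvatures $K_1$ and $K_2$. There

$$\chi_0=\frac{K_1+K_2}{6},\qquad J_0=2\chi_0,\qquad \Theta=K_1-K_2 .$$

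Both $\mathcal T$ and $\Theta H$ are constant. Since $v\Phi$ vanishes at both poles of the first sphere, integration gives $\mathcal T=\Theta H$.

Exchanging the two spheres is an isometry, so $\mathcal T$ is symmetric in $K_1$ and $K_2$. But $\Theta H$ is antisymmetric. Hence $H$ vanishes when $J_0=2\chi_0$, which means that it is divisible by $\kappa=J_0-2\chi_0$.

It follows that $\Omega=\kappa U$, where $U(y)$ is divisible by $\Theta\chi_0^4$. For $d=2$,

$$\kappa U=-\operatorname{Div}(uU)+u^2U+uU' .$$

Every monomial of the last two terms is covered by Lemma 2(a), and the current again vanishes at the horizon. This completes the proof of Theorem 1. $\square$

## 6 All gravitational effective actions as GQTGs

**Theorem 2.** *Let $D\geq4$, and consider the Lagrangian*

$$R-2\Lambda+\sum_{p\geq1}\ell^{2p}\mathcal L^{(p)},$$

*where each $\mathcal L^{(p)}$ is a finite sum of arbitrary densities. There is a redefinition $g_{ab}\to g_{ab}+\sum_p\ell^{2p}Q^{(p)}_{ab}$, with covariant tensors $Q^{(p)}_{ab}$, which brings it, order by order in $\ell$ and up to a divergence, to the form*

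$$R-2\Lambda+\sum_{p\geq1}\ell^{2p}\Big[\sum_{n\geq0}\alpha_{p,n}\mathcal Z_n+\mathcal T^{(p)}\Big].\tag{6.1}$$

*The inner sums are finite. Each $\mathcal T^{(p)}$ is statically trivial and at least cubic in the Weyl tensor.*

*Proof.* Replacing the Riemann tensor by the Weyl tensor in $\mathcal Z_n$ gives a decomposition (5.1) for it. Its constant $\lambda$ is nonzero, because $z_n\neq0$. By Theorem 1, every density of order $n\geq2$ can then be written as

$$\mathcal L=\alpha(\mathcal L)\,\mathcal Z_n+R^{ab}Q_{ab}+\nabla_aV^a+\mathcal T .\tag{6.2}$$

Suppose that the Lagrangian has the required form below order $\ell^{2p}$. Apply (6.2) to the part of the coefficient of $\ell^{2p}$ with the largest order $n$, and redefine

$$g_{ab}\to g_{ab}+\ell^{2p}\Big(Q_{ab}-\frac1d\,g_{ab}Q^c{}_c\Big).$$

Lower powers of $\ell$ are unchanged. At order $\ell^{2p}$, the term $R^{ab}Q_{ab}$ is replaced by $2\Lambda Q^c{}_c/d$, which has order $n-1$.

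Repeating this finitely many times leaves, besides terms of the required form, only densities of orders 0 and 1. These are multiples of $\mathcal Z_0$ and $\mathcal Z_1$. Each higher power of $\ell$ receives finitely many new densities, so the induction continues. $\square$

**Corollary 1.** *Both conjectures of [1] hold for all $D\geq4$. Moreover, the transformed theory has second-order equations on FLRW metrics.*

*Proof.* Every term of (6.1) is a GQTG. The $\mathcal T^{(p)}$ do not contribute to the equations of static metrics, and the $\mathcal Z_n$ contain no covariant derivatives.

The $\mathcal T^{(p)}$ are at least cubic in $W$, so their first and second variations vanish on conformally flat metrics. They affect neither the FLRW equations nor the linearized equations around such backgrounds. $\square$

For $D\geq5$, set $\alpha_n=\sum_p\ell^{2p}\alpha_{p,n}$. The static black holes of (6.1) are those of a Quasi-topological gravity [2, 9], so they obey

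$$\frac{\alpha_0-2\Lambda}{(D-1)(D-2)}+(1+\alpha_1)\psi+\sum_{n\geq2}\frac{D-2n}{D-2}\,\alpha_n\psi^n=\frac{\mathsf m}{r^{D-1}},\tag{6.3}$$

where $\mathsf m$ is an integration constant. Thus, in a suitable frame, one algebraic equation describes the spherical, planar and hyperbolic black holes of any vacuum effective theory. Their thermodynamics does not depend on the frame [17].

## 7 The coupling of a general density

The coefficient in (6.2) can be found without constructing the redefinition.

On the Schwarzschild–Tangherlini solution, the only nonzero plain variable is $\chi_0\propto\psi$. Also $au=\chi_0$ and $u^2=f/r^2$. Uncancelled powers of $a$ would diverge at the horizon, and terms linear in the curvature vanish. A density of order $n\geq2$ therefore takes the form

$$\mathcal L=\sum_{j=0}^{n-2}l_j\,\psi^{n-j}\Big(\frac f{r^2}\Big)^j .$$

**Corollary 2.** *Let $\beta=(n-1)(D-1)/(D-3)$. Then*

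$$\alpha(\mathcal L)=\frac1{z_n}\sum_{j=0}^{n-2}\frac{j!\;l_j}{(\beta-1)(\beta-2)\cdots(\beta-j)} .\tag{7.1}$$

*Proof.* Integrate (6.2) against $r^d\,dr$ over the exterior of the black hole, with horizon radius 1. The boundary terms of $V^a$ and $\Phi$ vanish at the horizon. They also vanish at infinity, since they are at least quadratic in the curvature.

With $x=r^{3-D}$ we have $f=1-x$ and $\psi=x/r^2$. The $j$-th term then gives

$$\frac{l_j}{D-3}\int_0^1x^{\beta-j-1}(1-x)^j\,dx ,$$

and $\mathcal Z_n$ gives $z_n/[(D-3)\beta]$. The ratio is (7.1). $\square$

This agrees with the known rule that the first-order correction to the free energy is the new term evaluated on the uncorrected solution [14].

As an example with four covariant derivatives, take $\mathcal L=(\nabla_eW_{abcd}\nabla^eW^{abcd})^2$ in $D=5$, for which $n=6$. On the Tangherlini solution,

$$W_{abcd}W^{abcd}=72\psi^2,\qquad \nabla_eW_{abcd}\nabla^eW^{abcd}=1728\,\psi^2\frac{f}{r^2}.$$

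With $\beta=10$ and $z_6=380$, we obtain

$$\alpha(\mathcal L)=\frac{2\cdot1728^2}{9\cdot8\cdot380}=\frac{20736}{95}.$$

## 8 Discussion

Covariant derivatives of the curvature add nothing to the static sector of the gravitational effective action. Up to redefinitions, that sector depends on one coupling per derivative order. In particular, the GQTGs with covariant derivatives found in [7] are perturbatively equivalent, on static metrics, to GQTGs without them.

Parity-odd densities vanish on static metrics by reflection symmetry, as noted in [1]. They are statically trivial, so both conjectures hold when they are included.

The result has three limits. The redefinition is a formal series in $\ell$, and we make no claim about its convergence. We have treated pure gravity, and a redefinition would also change any couplings to matter. Finally, the terms $\mathcal T^{(p)}$ can contribute on rotating or time-dependent backgrounds. We have not shown that they can be made trivial on all time-dependent spherically symmetric metrics, so we do not claim a Birkhoff theorem for (6.1) at finite coupling.

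## A Proof of Lemma 2

Let

$$\zeta_{bcd}=\nu^aw_{abcd}=\nu_cq_{bd}-\nu_dq_{bc},$$

where $q$ is diagonal with eigenvalues $(q_t,q_\rho,q_\perp)=(d,0,-1)$. We say that a function $F$ belongs to $\mathcal S$, $\mathcal V$, $\mathcal E$ or $\mathcal O$ if, respectively, $F$, $F\nu$, $Fw$ or $F\zeta$ is the value of a covariant tensor on all static metrics. Let $\mathcal G$ be the span of the eigenvalues of covariant rank-two tensors, which are diagonal on static metrics.

An invariant tensor with the algebraic symmetries of the Weyl tensor is a multiple of $w$. One with those of the Cotton tensor is a multiple of $\zeta$. By projecting onto these symmetry types, we see that contracting a covariant tensor with $w$ gives an element of $\mathcal E$. Likewise, contracting with $\zeta$ gives an element of $\mathcal O$.

**Derivatives.** Direct differentiation gives

$$\begin{aligned}\nabla^a(Fw_{abcd})&=\big(F'+(d+1)uF\big)\zeta_{bcd}, & w^{abcd}\nabla_a(F\zeta_{bcd})&=\big(F'+(a-u)F\big)\zeta_{bcd}\zeta^{bcd},\\ \big[\nabla^c(F\zeta_{bcd})\big]_\perp&=-F'-\big(a+(d-1)u\big)F, & \big[\nabla_a(F\nu_b)\big]_\perp&=uF,\end{aligned}$$

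where $[\;]_\perp$ denotes the transverse eigenvalue. Hence

$$\chi_j\in\mathcal E,\quad c_j\in\mathcal O,\quad J_j\in\mathcal S,\quad e_j\in\mathcal V,\quad ue_j\in\mathcal G,\quad uc_j\in\mathcal G+\mathcal E .$$

Also $\Theta,\Delta\in\mathcal G$.

**Products.** We have

$$\mathcal{EE}\subset\mathcal E\cap\mathcal S,\quad \mathcal{OO}\subset\mathcal S,\quad \mathcal{VV}\subset\mathcal S,\quad \mathcal{EV}\subset\mathcal O,\quad \mathcal{OV}\subset\mathcal G,\quad \mathcal{OE}\subset\mathcal O,\quad \mathcal{OG}\subset\mathcal O .\tag{A.1}$$

The first inclusion follows from (4.6) with $n=2,3$. The next four follow from $\zeta_{bcd}\zeta^{bcd}\neq0$, $\nu^a\nu_a=1$, the definition of $\zeta$, and $\nu^c\zeta_{bcd}=q_{bd}$. The sixth holds because $\zeta^{bcd}w_{cd}{}^{ef}\zeta_{bef}$ is a nonzero multiple of $\operatorname{tr}q^3=d^3-d$.

For the last, let $X$ be a diagonal tensor. Act with it on the first index of $F\zeta$, or on the last two indices, and contract with $\zeta$. This gives nonzero multiples of

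$$F(dX_t+X_\perp)\qquad\text{and}\qquad F\big(dX_t+X_\perp+(d+1)X_\rho\big).$$

Since $d\geq2$, these and $F\operatorname{tr}X$ span $FX_t$, $FX_\rho$ and $FX_\perp$.

Call $g$ a *multiplier* if $g\,\mathcal O\subset\mathcal O$. Multipliers form an algebra. By (A.1), it contains all even plain variables, all products of two odd plain variables, and all $uc_j$ and $ue_j$.

Furthermore, $u\chi_i\chi_j\in\mathcal O$. Indeed, both

$$(\chi_i\chi_j)'+(d+1)u\chi_i\chi_j\qquad\text{and}\qquad c_i\chi_j+\chi_ic_j=(\chi_i\chi_j)'+2(d+1)u\chi_i\chi_j$$

lie in $\mathcal O$.

All these operations are multilinear. The tensors representing $\chi_j$ and $c_j$ are linear in $W$. By the Bianchi identity, every plain variable other than $\chi_0$ is represented by a tensor built from the Ricci tensor and its derivatives. The densities constructed below are therefore reducible and at least quartic in $W$.

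**Part (a).** It suffices to write $u^pm=F_1F_2\,g$, with $F_1,F_2\in\mathcal O$ and $g$ a multiplier.

- If $p\leq o-2$, set aside two odd factors, choosing $c$'s as far as possible. Multiply each chosen $e_j$ by a factor $\chi_i$, which is available because the Weyl degree is at least four. This gives $F_1$ and $F_2$. Pair each $u$ with one of the remaining odd factors, and pair the rest with one another.
- If $(p,o)=(1,1)$, take $F_1=u\chi_i\chi_j$, and $F_2=c_l$ or $F_2=\chi_he_l$.
- If $(p,o)=(2,0)$, take both $F_1$ and $F_2$ of the form $u\chi_i\chi_j$.

**Part (b).** Equation (4.4) and $au=-K_{t\perp}$ give

$$K_{t\perp}\Delta^2=\tfrac12u\,(\operatorname{tr}S^2)'+du^2P^2-uS_\rho e_0-\frac d{d-1}(S_t-S_\perp)\,uc_0 .$$

Multiply this by a plain monomial with $o=0$ and Weyl degree at least four. Part (a) lifts the last three terms. The first is lifted in the same way, because $(\operatorname{tr}S^2)'\in\mathcal V$. Since $\Delta^3=2K_{t\perp}\Delta^2-\kappa\Delta^2$, we may reduce to monomials at most quadratic in $\Delta$.

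Let $\mathcal N$ be the algebra of functions $g$ with $g\,\mathcal E\subset\mathcal E$. It contains $\mathcal S$ and $\mathcal E$. A product of two $\chi$'s and elements of $\mathcal N$ lies in $\mathcal S$.

For $F\in\mathcal E$, the contraction of $Fw_{abe[c}S^e{}_{d]}$ with $w$ is a nonzero multiple of

$$F\big[2dJ_0+(d-2)(d+1)\Theta\big].$$

So $\Theta\in\mathcal N$ when $d>2$. The traceless Schouten tensor $\hat S$ satisfies

$$\operatorname{tr}\hat S^2=\frac{\Delta^2}2+\frac{d\,\Theta^2}{2D},$$

so $\Delta^2\in\mathcal N$ as well. For $D\geq5$, only powers of $\chi_0$ and monomials linear in $\Delta$ are left unlifted.

For $d=2$, the contraction of $\hat S_{a[c}\hat S_{d]b}$ with $w$ is a nonzero multiple of $\Theta^2-\Delta^2$, and $\operatorname{tr}\hat S^3=3\Theta\Delta^2/8$. Together with $\operatorname{tr}\hat S^2$, these show that $\Theta^2$, $\Delta^2$ and $\Theta\Delta^2$ lie in $\mathcal N$. The only further monomials left unlifted have an odd power of $\Theta$ and no $\Delta$. They form $\Theta H$. $\square$
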